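\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{The Approximate Existence Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[]{Complete Sets of Asymptotically Unbiased Bases in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the approximate existence problem for complete sets of mutually
unbiased bases. For every $d\geq2$ we find $d+1$ orthonormal bases of $\C^d$
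such that any two vectors from different bases have inner product of modulus
$(1+O(d^{-1/5}))\,d^{-1/2}$. With a smaller power saving the bases are given by
an explicit formula. We deduce an approximate form of Zauner's conjecture in all
large dimensions. The best earlier estimate for general $d$ known to us, proved
by Shparlinski and Winterhof in 2006, is the one-sided bound
$O(d^{-1/2}\sqrt{\log d})$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $d\geq2$ and $\eps\geq0$. Call two orthonormal bases of $\C^d$
\emph{$\eps$-unbiased} if
\[
 \bigl|\sqrt d\,|\ip uv|-1\bigr|\leq\eps
\]
for every $u$ in the first basis and every $v$ in the second. The case $\eps=0$
is that of \emph{mutually unbiased} bases. At most $d+1$ bases can be mutually
unbiased, and a family of this size is called \emph{complete}. Complete families
exist when $d$ is a prime, by work of Alltop \cite{Alltop} and Ivanovi\'c
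\cite{Iv}, and when $d$ is a prime power, by work of Wootters and Fields
\cite{WF}. They are widely expected not to exist otherwise. For this reason
Klappenecker, R\"otteler, Shparlinski and Winterhof \cite{KRSW} proposed in 2005
to keep the $d+1$ bases exactly orthonormal and to relax only the unbiasedness.
In its strongest, two-sided, form the question is the following.

\begin{problem}
Does $\C^d$ have $d+1$ orthonormal bases that are pairwise $\eps_d$-unbiased,
where $\eps_d\to0$ as $d\to\infty$ through all the integers?
\end{problem}

For general $d$, the bases constructed in \cite{KRSW} satisfy
$|\ip uv|\ll d^{-1/3}$. Shparlinski and Winterhof \cite{SW} improved this to
\[
 |\ip uv|\ll d^{-1/2}\sqrt{\log d},
\]
and used elliptic curves to obtain $|\ip uv|\ll d^{-1/2}$ for almost all $d$.
Upper bounds with the sharp constant $1+o(1)$ are known in special dimensions.
Gauss and Jacobi sums give them when $d+1$ is a prime power \cite{WZF}, and block
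designs give them for about $\sqrt d$ bases in suitable composite dimensions
\cite{KMR}. None of these results gives the sharp constant, or a matching lower
bound, for all $d$.

We answer the question affirmatively, with a power saving.

\begin{theorem}\label{thm:main}
For every $d\geq2$ there are $d+1$ orthonormal bases of $\C^d$ that are pairwise
$\eps$-unbiased with
\[
 \eps\ll d^{-17/80}\sqrt{\log d}.
\]
\end{theorem}

Some remarks are in order.

The number of bases is asymptotically optimal. If $n$ bases are pairwise
$\eps$-unbiased, then Welch's fourth moment inequality \cite{Welch} gives
\[
 \frac{2n}{d+1}\leq\frac1{nd}\sum_{u,v}|\ip uv|^4
 \leq1+(n-1)\frac{(1+\eps)^2}{d},
\]
where $u,v$ run over all $nd$ vectors. Hence $n\leq(1+o(1))d$ as $d\to\infty$ and
$\eps\to0$. Theorem~\ref{thm:main} does not decide the existence of an exact
complete family in any new dimension. It does show that an obstruction in large
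dimension must be sensitive to relative errors of size $d^{-1/5}$.

A companion question concerns $d^2$ unit vectors $v_i\in\C^d$ with
$|\ip{v_i}{v_j}|=(d+1)^{-1/2}$ for $i\neq j$. Zauner \cite{Zauner} conjectured
that they exist for every $d$; see \cite{AFK} for an arithmetic approach. Such
vectors automatically satisfy
\begin{equation}\label{eq:povm}
 \sum_{i=1}^{d^2}v_iv_i^*=dI
 \qquad\text{and}\qquad
 v_1v_1^*,\ldots,v_{d^2}v_{d^2}^*\ \text{ are linearly independent},
\end{equation}
which says that the matrices $v_iv_i^*/d$ form an informationally complete
measurement. Approximately symmetric measurements were constructed in \cite{KRSW}
in special dimensions, such as prime powers, with upper bounds on the inner
products. From Theorem~\ref{thm:main} we obtain two-sided bounds with no
arithmetic condition on $d$.

\begin{theorem}\label{thm:sic}
For every sufficiently large $d$ there are unit vectors
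$v_1,\ldots,v_{d^2}\in\C^d$ that satisfy \eqref{eq:povm} and
\[
 \max_{i\neq j}\bigl|\sqrt{d+1}\,|\ip{v_i}{v_j}|-1\bigr|
 \ll d^{-17/80}\sqrt{\log d}.
\]
\end{theorem}

Since our bases are a modification of the classical ones, we recall these first.
Let $p$ be an odd prime and $e_p(x)=e^{2\pi ix/p}$. For each $a\in\Fp$ the vectors
\begin{equation}\label{eq:classical}
 \bigl(p^{-1/2}e_p(ax^2+xy)\bigr)_{x\in\Fp}\qquad(y\in\Fp)
\end{equation}
form an orthonormal basis of $\C^p$. Different values of $a$ give unbiased bases,
because a quadratic Gauss sum has modulus exactly $\sqrt p$. To reach the
dimension $d=p-r$ one may delete $r$ coordinates, delete $r$ vectors from each
basis, and then try to restore orthogonality. The deletion alone can change an
inner product by about $r/p$, which is acceptable only if $r=o(\sqrt p)$. Prime
gaps are not known to be this small, even under the Riemann Hypothesis. We
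therefore need cancellation over the deleted coordinates, for all pairs of bases
at once, and a way of restoring orthogonality that preserves this cancellation.

A related scheme appears in the solution of Rudin's problem by Gon\c calves,
Ferreira and Radziwi\l\l\ \cite{GFR}. They obtain flat orthonormal bases from
quadratic phases whose coefficient is badly approximable, so that incomplete sums
exhibit square-root cancellation as in the theorem of Hardy and Littlewood
\cite{HL}. They first do this under an arithmetic condition on the degree, and
then remove the condition by absorbing a small exceptional subspace. We borrow this
two-step outline, and bad approximability also appears in our explicit
construction. Our quadratic coefficient is an arbitrary
fraction $a/p$, which we are not free to choose. We delete a union of
progressions, selected so that the coefficient becomes badly approximable, at the
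relevant scale, on all but a few of them. Also, the absorption lemma of Olevskii
used in \cite{GFR} loses a constant factor. We replace it by a Schur complement,
a device that Jaming and Matolcsi \cite{JM} used to shrink a single Hadamard
matrix to a flat orthogonal matrix.

\subsection{Notations and Definitions}

Throughout, $p$ is an odd prime, $e(t)=e^{2\pi it}$ and $e_p(x)=e(x/p)$. The
inverse of $q$ modulo $p$ is $q^{-1}$, and $\|t\|$ is the distance from a real
number $t$ to the nearest integer. Implied constants are absolute unless a
subscript indicates otherwise. Inner products are linear in the first variable.
We write $|v|$ for the Euclidean norm of a vector and $\|A\|_{\rm op}$ for the
operator norm of a matrix.

The standard basis of $\C^{\Fp}$ is $(\delta_x)_{x\in\Fp}$. For $X\subset\Fp$ we
identify $\C^X$ with the functions supported on $X$, and $v|_X$ is the projection
of $v$ to this subspace. The unitary Fourier matrix is
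\[
 F=\bigl(p^{-1/2}e_p(xy)\bigr)_{x,y\in\Fp},
\]
and $F_{XY}$ is its submatrix with rows in $X$ and columns in $Y$.

\subsection{Outline}\label{sec:outline}

The arithmetic input is an explicit set, of any prescribed size, on which every
quadratic phase cancels. It is modelled on the sets of Ajtai, Iwaniec, Koml\'os,
Pintz and Szemer\'edi \cite{AIKPS}, who treated linear phases.

\begin{definition}\label{def:R}
Given $r\geq1$, let $P\geq2$ be the least integer for which there are at least
$r$ pairs of integers $(q,s)$ with
\[
 P<q\leq2P,\qquad q\text{ prime},\qquad 1\leq s\leq P^3,\qquad q\nmid s.
\]
For $p>2P$, let $R(p,r)\subset\Fp$ be the set of residues $sq^{-1}$, where $(q,s)$
runs over the first $r$ of these pairs in lexicographic order.
\end{definition}

\begin{theorem}\label{thm:thin}
Let $p$ be sufficiently large and $1\leq r\leq p^{2/3}$. Then $R(p,r)$ has exactly
$r$ elements, and
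\[
 \max_{(a,b)\in\Fp^2\setminus\{(0,0)\}}
 \Bigl|\sum_{x\in R(p,r)}e_p(ax^2+bx)\Bigr|\ll r^{3/4}(\log p)^2.
\]
\end{theorem}

What matters is that this bound is $o(\sqrt p)$ for some $r$ well beyond
$\sqrt p$. If explicitness is not required, a standard sampling argument does
better.

\begin{proposition}\label{prop:random}
Let $1\leq r\leq p$ and $\kappa>0$. Let $\Phi$ be a nonempty finite family of
functions $\phi:\Fp\to\C$ with $\max_x|\phi(x)|\leq\kappa$ and
$|\sum_{x\in\Fp}\phi(x)|\leq\kappa\sqrt p$. Then there is $R\subset\Fp$ with
$\#R=r$ and
\[
 \max_{\phi\in\Phi}\Bigl|\sum_{x\in R}\phi(x)\Bigr|
 \leq3\kappa\sqrt{r\log(5\,\#\Phi)}.
\]
\end{proposition}

Now we define the bases. For $R\subset\Fp$ put $X=\Fp\setminus R$ and, provided
the inverse exists,
\begin{equation}\label{eq:U}
 U_R:=F_{XX}-F_{XR}\,(I+F_{RR})^{-1}F_{RX}.
\end{equation}
For a polynomial $f$ over $\Fp$ let $\B_f=\{\p_{f,y}:y\in X\}\subset\C^X$, where
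\begin{equation}\label{eq:basis}
 \p_{f,y}(x):=e_p(f(x))\,U_R(x,y)\qquad(x\in X).
\end{equation}
If $U_R$ is unitary then every $\B_f$ is an orthonormal basis. When $R$ is empty
and $f(x)=ax^2$ we recover \eqref{eq:classical}.

\begin{theorem}\label{thm:explicit}
Let $p$ be the least prime greater than $d$, and put $r=p-d$.
\begin{enumerate}
\item Let $d$ be sufficiently large and $R=R(p,r)$. Then $U_R$ is a well-defined
unitary $d\times d$ matrix, and the $p$ bases $\B_{ax^2}$, $a\in\Fp$, are pairwise
$\eps$-unbiased with
\[
 \eps\ll d^{-13/160}(\log d)^2.
\]
\item Let $k\geq1$, and let $d$ be sufficiently large in terms of $k$. There is a
set $R$ of size $r$ for which the same conclusions hold with
\[
 \eps\ll_k d^{-17/80}\sqrt{\log d}.
\]
Moreover, any two vectors from different members of the family of $p^k$ bases
$\B_f$, $f(x)=a_2x^2+\cdots+a_{k+1}x^{k+1}$, have inner product of modulus at most
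$(k+\eps)d^{-1/2}$.
\end{enumerate}
\end{theorem}

As $p\geq d+1$, part (2) with $k=1$ gives Theorem~\ref{thm:main} for large $d$.
For bounded $d$ any bases will do, after enlarging the implied constant.

In Section~\ref{sec:reduction} we prove an absorption lemma, which compares inner
products of the vectors \eqref{eq:basis} with complete exponential sums, and we
deduce Theorem~\ref{thm:explicit} from it. Section~\ref{sec:sums} supplies the two
constructions of $R$. Section~\ref{sec:sic} derives Theorem~\ref{thm:sic} from
Theorem~\ref{thm:main}.

\section{Reduction to exponential sums: Proof of Theorem~\ref{thm:explicit}
assuming Theorem~\ref{thm:thin} and Proposition~\ref{prop:random}}
\label{sec:reduction}

\subsection{Removing the primality condition}

For $m:\Fp\to\C$ write $\wt m=Fm$, that is,
\[
 \wt m(t)=p^{-1/2}\sum_{s\in\Fp}m(s)e_p(st).
\]

\begin{lemma}[Absorption]\label{lem:absorption}
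Let $R\subset\Fp$ have $r\geq1$ elements and put $X=\Fp\setminus R$. Suppose that
$\Delta\geq\sqrt r$, that $8r\Delta\leq p$, and that
\begin{equation}\label{eq:linear}
 \Bigl|\sum_{j\in R}e_p(yj)\Bigr|\leq\Delta\qquad(y\in\Fp\setminus\{0\}).
\end{equation}
\begin{enumerate}
\item The matrix $U=U_R$ in \eqref{eq:U} is well defined and unitary.
\item Let $m:\Fp\to\C$ be unimodular, let $M$ be multiplication by $m$, and put
$\kappa=\max_t|\wt m(t)|$. Suppose that for all $x,y\in\Fp$ and both signs
\begin{equation}\label{eq:twisted}
 \Bigl|\sum_{j\in R}m(j)e_p(yj)\Bigr|\leq\Delta
 \qquad\text{and}\qquad
 \Bigl|\sum_{j\in R}\wt m(x\pm j)e_p(yj)\Bigr|\leq\Delta.
\end{equation}
Then, for all $x,y\in X$,
\[
 \bigl|\sqrt p\,\ip{MU\delta_y}{U\delta_x}-\wt m(y-x)\bigr|
 \leq\frac{3\Delta}{\sqrt p}+\frac{23\kappa r\Delta}{p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=F_{RR}$ and
\[
 g_y:=(F\delta_y)|_R\quad(y\in\Fp),\qquad
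 \rho:=\sqrt{r/p},\qquad \sigma:=\sqrt{2r}\,\Delta/p.
\]
Then $|g_y|=\rho$, and \eqref{eq:linear} gives $|\ip{g_y}{g_x}|\leq\Delta/p$ for
$x\neq y$.

(1) The columns of $D$ are the $g_j$ with $j\in R$. Bounding the norm of their
Gram matrix by its largest absolute row sum, we get
\[
 \|D\|_{\rm op}^2\leq\frac{r+(r-1)\Delta}{p}\leq\frac{2r\Delta}p\leq\frac14.
\]
So $I+D$ is invertible and $\|(I+D)^{-1}\|_{\rm op}\leq2$. Given $v\in\C^X$, put
\[
 w:=-(I+D)^{-1}F_{RX}v\in\C^R.
\]
The component of $F(v+w)$ in $\C^X$ is $F_{XX}v+F_{XR}w=Uv$. Its component in
$\C^R$ is $F_{RX}v+Dw=-w$. Thus
\begin{equation}\label{eq:key}
 F(v+w)=Uv-w.
\end{equation}
Since $F$ is unitary, $|v|^2+|w|^2=|Uv|^2+|w|^2$. Hence $U$ is unitary.

(2) For $y\in X$ let $w_y$ be the vector $w$ attached to $v=\delta_y$. We first
show that it is close to $-g_y$. For $i\in R$ we have
$(Dg_y)(i)=p^{-1}\sum_{j\in R}e_p((i+y)j)$. This has modulus at most $\Delta/p$
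unless $i=-y$, in which case it equals $r/p$. As $r\leq\Delta^2$,
\[
 |Dg_y|^2\leq\frac{r^2+r\Delta^2}{p^2}\leq\sigma^2.
\]
With $h_y:=(I+D)^{-1}Dg_y$ it follows that
\begin{equation}\label{eq:w}
 w_y=-(I+D)^{-1}g_y=-g_y+h_y,\qquad |h_y|\leq2\sigma,\qquad |w_y|\leq2\rho.
\end{equation}

Let $K=F^*MF$. This is a unitary matrix with entries
$K(x,y)=p^{-1/2}\wt m(y-x)$. Since $M$ preserves $\C^X$ and $\C^R$, the identity
\eqref{eq:key} gives
\[
 \ip{K(\delta_y+w_y)}{\delta_x+w_x}=\ip{MU\delta_y}{U\delta_x}+\ip{Mw_y}{w_x},
\]
and therefore
\begin{equation}\label{eq:four}
\begin{split}
 \ip{MU\delta_y}{U\delta_x}-K(x,y)
 ={}&\ip{Kw_y}{\delta_x}+\ip{K\delta_y}{w_x}\\
 &+\ip{Kw_y}{w_x}-\ip{Mw_y}{w_x}.
\end{split}
\end{equation}
For all $x,y\in\Fp$, hypothesis \eqref{eq:twisted} shows that each of
\begin{align*}
 \ip{Kg_y}{\delta_x}&=\frac1p\sum_{j\in R}\wt m(j-x)e_p(yj),\\
 \ip{K\delta_y}{g_x}&=\frac1p\sum_{j\in R}\wt m(y-j)e_p(-xj),\\
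 \ip{Mg_y}{g_x}&=\frac1p\sum_{j\in R}m(j)e_p((y-x)j)
\end{align*}
has modulus at most $\Delta/p$. We use these bounds and \eqref{eq:w} on the four
terms in \eqref{eq:four}.

The restriction to $R$ of a row or a column of $K$ has norm at most $\kappa\rho$.
So each of the first two terms has modulus at most $\Delta/p+2\kappa\sigma\rho$.
For the third term,
\[
 \bigl|(Kw_y)|_R\bigr|\leq\bigl|(Kg_y)|_R\bigr|+|h_y|
 \leq\frac{\sqrt r\,\Delta}p+2\sigma\leq3\sigma.
\]
As $w_x$ is supported on $R$, this gives $|\ip{Kw_y}{w_x}|\leq6\sigma\rho$.
Finally,
\[
 |\ip{Mw_y}{w_x}|
 =\bigl|\ip{Mg_y}{g_x}+\ip{Mh_y}{w_x}-\ip{Mg_y}{h_x}\bigr|
 \leq\frac\Delta p+6\sigma\rho.
\]
By Parseval's identity $\kappa\geq1$, so \eqref{eq:four} has modulus at most
$3\Delta/p+16\kappa\sigma\rho$. Multiply by $\sqrt p$, and use
$\sqrt p\,\sigma\rho=\sqrt2\,r\Delta/p$ and $16\sqrt2<23$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

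We need three known facts. First, by Baker, Harman and Pintz \cite{BHP}, the
interval $[x-x^{21/40},x]$ contains a prime for all large $x$. Hence, for large
$d$,
\begin{equation}\label{eq:gap}
 1\leq r=p-d\leq2d^{21/40}.
\end{equation}
Second, completing the square in a Gauss sum shows that for $c\neq0$
\begin{equation}\label{eq:gauss}
 m(s)=e_p(cs^2)\quad\Longrightarrow\quad
 \wt m(t)=\gamma_c\,e_p\bigl(-(4c)^{-1}t^2\bigr),\qquad|\gamma_c|=1.
\end{equation}
Third, by Weil's bound \cite{Weil}, $|\sum_{s\in\Fp}e_p(g(s))|\leq(n-1)\sqrt p$
for every polynomial $g$ of degree $n$ with $1\leq n<p$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By \eqref{eq:basis},
\begin{equation}\label{eq:inner}
 \ip{\p_{f,y}}{\p_{f',x}}=\ip{MU_R\delta_y}{U_R\delta_x}
 \qquad\text{with}\qquad m(s)=e_p\bigl(f(s)-f'(s)\bigr).
\end{equation}

(1) Take $\Delta=Cr^{3/4}(\log p)^2$, where $C\geq1$ is admissible in
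Theorem~\ref{thm:thin}. By \eqref{eq:gap},
\[
 \frac\Delta{\sqrt p}\ll d^{-17/160}(\log d)^2
 \qquad\text{and}\qquad
 \frac{r\Delta}p\ll d^{-13/160}(\log d)^2.
\]
In particular $8r\Delta\leq p$ for large $d$. Theorem~\ref{thm:thin} with $a=0$
gives \eqref{eq:linear}, so $U_R$ is unitary. If $m(s)=e_p(cs^2)$ with $c\neq0$,
then by \eqref{eq:gauss} every sum in \eqref{eq:twisted} is a unimodular multiple
of a quadratic sum over $R$ with nonzero leading coefficient. So
Theorem~\ref{thm:thin} gives \eqref{eq:twisted} as well. Since $|\wt m|=1$
identically, Lemma~\ref{lem:absorption} and \eqref{eq:inner} show that
\begin{equation}\label{eq:final}
 \bigl|\sqrt p\,|\ip uv|-1\bigr|\leq\frac{3\Delta}{\sqrt p}+\frac{23r\Delta}p
 \qquad(u\in\B_{ax^2},\ v\in\B_{a'x^2},\ a\neq a').
\end{equation}
Replacing $\sqrt p$ by $\sqrt d$ on the left costs $O(r/p)$, which is negligible.

(2) Let $m$ run over the functions $e_p(g(s))$, where
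$g(s)=a_2s^2+\cdots+a_{k+1}s^{k+1}$ is nonzero. By Weil's bound $|\wt m|\leq k$.
Let $\Phi$ consist of the following functions of $j$:
\[
 e_p(yj)\ \ (y\neq0),\qquad m(j)e_p(yj),\qquad \wt m(x\pm j)e_p(yj)
 \qquad(x,y\in\Fp).
\]
There are at most $4p^{k+2}$ of them, and all are bounded by $k$. The sum over
$\Fp$ vanishes for the first kind. It has modulus at most $k\sqrt p$ for the
second kind, and exactly $\sqrt p$ for the third kind by Fourier inversion.
Proposition~\ref{prop:random} therefore gives a set $R$ of size $r$ satisfying
\eqref{eq:linear}, and \eqref{eq:twisted} for all these $m$, with
$\Delta=3k\sqrt{r\log(20p^{k+2})}$. By \eqref{eq:gap},
\[
 \frac\Delta{\sqrt p}\ll_kd^{-19/80}\sqrt{\log d}
 \qquad\text{and}\qquad
 \frac{r\Delta}p\ll_kd^{-17/80}\sqrt{\log d}.
\]
So Lemma~\ref{lem:absorption} applies for large $d$. For the quadratic bases it
gives \eqref{eq:final} again. For general $f\neq f'$ it gives
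\[
 \sqrt d\,|\ip{\p_{f,y}}{\p_{f',x}}|
 \leq k+\frac{3\Delta}{\sqrt p}+\frac{23kr\Delta}p,
\]
which is the last assertion.
\end{proof}

\section{Quadratic exponential sums: Proofs of Theorem~\ref{thm:thin} and
Proposition~\ref{prop:random}}\label{sec:sums}

\subsection{Preparation for Theorem~\ref{thm:thin}: badly approximable
coefficients}

The next lemma is a standard form of Weyl's inequality. A number with bounded
partial quotients satisfies its hypothesis for every $S$ with a fixed $\lambda$.
We need the hypothesis at one scale only, but we must track the dependence on
$\lambda$.

\begin{lemma}\label{lem:weyl}
Let $S\geq2$ be an integer, $0<\lambda<1$ and $\alpha\in\RR$. Suppose that
$\|2\alpha h\|>\lambda/S$ for every integer $h$ with $1\leq h\leq\lambda S$. Then
\[
 \sup_{\theta\in\RR}\Bigl|\sum_{s=1}^Se(\alpha s^2+\theta s)\Bigr|
 \ll\Bigl(\frac{S\log S}\lambda\Bigr)^{1/2}.
\]
\end{lemma}

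\begin{proof}
The lattice
\[
 L=\bigl\{\bigl(h/S,\ S(2\alpha h-n)\bigr):h,n\in\Z\bigr\}
\]
has covolume $1$, and by hypothesis it has no nonzero point in
$[-\lambda,\lambda]^2$. Consider its points in $[-2,2]^2$. If they are collinear,
they are integer multiples of one vector of $L$, and there are at most
$1+4/\lambda$ of them. Otherwise their convex hull is a lattice polygon of area at
most $16$, and by Pick's theorem there are at most $34$ of them. Taking
differences, we see that every axis-parallel rectangle with sides at most $2$
contains $O(1/\lambda)$ points of $L$. In particular, for each integer $j\geq0$,
\[
 \#\bigl\{h\in\Z:|h|<S,\ j\leq S\|2\alpha h\|<j+1\bigr\}\ll1/\lambda.
\]
Expanding the square and summing the resulting geometric series, we obtain
\[
 \Bigl|\sum_{s=1}^Se(\alpha s^2+\theta s)\Bigr|^2
 \leq\sum_{|h|<S}\min\bigl(S,\|2\alpha h\|^{-1}\bigr)
 \ll\frac1\lambda\sum_{0\leq j\leq S}\frac S{j+1}\ll\frac{S\log S}\lambda.
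 \qedhere
\]
\end{proof}

\subsection{Dilated intervals (the constructive method)}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $P$ be as in Definition~\ref{def:R} and put $S=P^3$. The letters $q,q'$ denote
primes in $(P,2P]$. By Chebyshev's estimates, the number of pairs $(q,s)$
available for a given value of $P$ is $\gg P^4/\log P$. By minimality,
\begin{equation}\label{eq:P}
 P^4\ll r\log(2r).
\end{equation}
Since $r\leq p^{2/3}$ and $p$ is large, $2P^4<p$.

Suppose that two pairs give the same residue, so that $sq'\equiv s'q\pmod p$. Both
sides lie in $[1,2P^4]$, hence they are equal. As $q\nmid s$, this forces $q=q'$
and $s=s'$. Thus $\#R(p,r)=r$.

Fix $(a,b)\neq(0,0)$ and put
\[
 T_q:=\sum_{s=1}^Se_p\bigl(aq^{-2}s^2+bq^{-1}s\bigr).
\]
At most one prime $q$ is only partly used in Definition~\ref{def:R}, and it
contributes at most $S$ terms. For the other primes, restoring the terms with
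$q\mid s$ costs at most $\sum_qS/q\leq S$ in total. Therefore
\begin{equation}\label{eq:split}
 \Bigl|\sum_{x\in R(p,r)}e_p(ax^2+bx)\Bigr|\leq2S+\sum_q|T_q|.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
 |T_q|\ll P^2\sqrt{\log p}\qquad\text{for all but $O(\log p)$ primes $q$.}
\end{equation}

\textbf{Case $a\neq0$.} Apply Lemma~\ref{lem:weyl} with $\lambda=1/(4P)$ and
$\alpha=n/p$, where $n\equiv aq^{-2}\pmod p$. This gives the bound in
\eqref{eq:claim} unless there are integers $h,\ell$ with
\begin{equation}\label{eq:exceptional}
 2ah\equiv\ell q^2\pmod p,\qquad 1\leq h\leq\frac{P^2}4,\qquad
 |\ell|\leq\frac p{4P^4}.
\end{equation}
Call such a prime exceptional. Note that $\ell\neq0$, because $p\nmid2ah$. Fix one
exceptional prime $q'$, if there is any, with its integers $h',\ell'$. For any
other exceptional prime $q$ we have
\[
 \ell q^2h'\equiv2ahh'\equiv\ell'q'^2h\pmod p.
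\]
By \eqref{eq:exceptional}, the two outer expressions have absolute value at most
\[
 \frac p{4P^4}\cdot4P^2\cdot\frac{P^2}4=\frac p4,
\]
so they are equal as integers. Hence $q^2\mid\ell'h$. Since $1\leq h<q^2$, it
follows that $q\mid\ell'$. The nonzero integer $\ell'$ has $O(\log p)$ prime
factors, which proves \eqref{eq:claim} in this case.

\textbf{Case $a=0$.} Represent $b$ by an integer with $0<|b|<p/2$. The geometric
sum $T_q$ satisfies $|T_q|\leq4P$ unless $b\equiv\ell q\pmod p$ for some integer
$\ell$ with $|\ell|\leq p/(8P)$. In that event $|\ell q|\leq p/4$, so $b=\ell q$
and $q\mid b$. This happens for $O(\log p)$ primes, and \eqref{eq:claim} follows.

There are at most $P$ primes $q$, and always $|T_q|\leq S$. By \eqref{eq:claim}
and \eqref{eq:P}, the right-hand side of \eqref{eq:split} is
\[
 \ll S\log p+P^3\sqrt{\log p}\ll P^3\log p\ll r^{3/4}(\log p)^2.\qedhere
\]
\end{proof}

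\subsection{Random sets (the implicit method)}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Choose $R$ uniformly among the subsets of $\Fp$ of size $r$. For $\phi\in\Phi$ the
expectation of $\sum_{x\in R}\phi(x)$ has modulus at most
$\kappa r/\sqrt p\leq\kappa\sqrt r$. Hoeffding's inequality for sampling without
replacement \cite[Theorems~2 and~4]{Hoeffding} shows that the real part of this
sum differs from its mean by at least $\tau$ with probability at most
$2\exp(-\tau^2/(2r\kappa^2))$. The same holds for the imaginary part. Take
$\tau=\kappa\sqrt{2r\log(5\,\#\Phi)}$. The union of these $2\,\#\Phi$ events then
has probability at most $4/5$. Outside it, every sum has modulus at most
\[
 \kappa\sqrt r+\sqrt2\,\tau\leq3\kappa\sqrt{r\log(5\,\#\Phi)}.\qedhere
\]
\end{proof}

\section{Symmetric measurements: Proof of Theorem~\ref{thm:sic}}\label{sec:sic}

The idea of producing approximately symmetric measurements from unbiased bases is
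due to \cite{KRSW}. For a two-sided estimate we must also remove the orthogonality
within each basis. We do this by tilting each of $d$ bases towards its own vector
of the remaining basis.

\begin{proof}[Proof of Theorem~\ref{thm:sic}]
Let $\eps\asymp d^{-17/80}\sqrt{\log d}$ be admissible in Theorem~\ref{thm:main}.
Denote one of the $d+1$ bases by $\xi_1,\ldots,\xi_d$ and the others by
$\{u_{a,1},\ldots,u_{a,d}\}$, for $1\leq a\leq d$.

\emph{A preliminary rotation.} We first arrange that
\begin{equation}\label{eq:exact}
 \ip{u_{a,b}}{\xi_a}=d^{-1/2}\qquad(1\leq a,b\leq d).
\end{equation}
Fix $a$. Multiplying each $u_{a,b}$ by a unimodular number, we may assume that
$\ip{u_{a,b}}{\xi_a}$ is positive, and so within $\eps d^{-1/2}$ of $d^{-1/2}$. Put
\[
 g=d^{-1/2}\sum_bu_{a,b}\qquad\text{and}\qquad n=\frac{\xi_a+g}{|\xi_a+g|}.
\]
Then $|\xi_a-g|\leq\eps$, whence $|n-g|\ll\eps$ and
$\ip{u_{a,b}}n=(1+O(\eps))d^{-1/2}$. For a unit vector $z$ let $J_z=I-2zz^*$, and
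put $W=J_nJ_g$. This matrix is unitary, and $Wg=\xi_a$ because $\ip g{\xi_a}$ is
real. For $u=u_{a,b}$ we have
\[
 |Wu-u|=|J_gu-J_nu|=2\bigl|\ip ug\,g-\ip un\,n\bigr|\ll\eps d^{-1/2}.
\]
Replace $u_{a,b}$ by $Wu_{a,b}$, and do this for each $a$. Now \eqref{eq:exact}
holds, and the $d+1$ bases are still pairwise $O(\eps)$-unbiased.

\emph{The tilt.} Define $t>0$ by $(1+t)^2=1+\sqrt d$, so that $t\leq d^{1/4}$. Put
$T_a=I+t\xi_a\xi_a^*$ and
\[
 v_{a,b}:=\frac{T_au_{a,b}}{(1+d^{-1/2})^{1/2}}
 =\frac{u_{a,b}+td^{-1/2}\xi_a}{(1+d^{-1/2})^{1/2}}.
\]
Since $T_a^2=I+\sqrt d\,\xi_a\xi_a^*$, equation \eqref{eq:exact} gives
\[
 |v_{a,b}|=1\qquad\text{and}\qquad
 \ip{v_{a,b}}{v_{a,b'}}=\frac1{\sqrt d+1}\quad(b\neq b').
\]
For $a\neq a'$ the vectors $\xi_a$ and $\xi_{a'}$ are orthogonal, so
\[
 (1+d^{-1/2})\ip{v_{a,b}}{v_{a',b'}}=\ip{u_{a,b}}{u_{a',b'}}+O(d^{-3/4}).
\]
As $d^{-1/4}\ll\eps$, any two of the $d^2$ vectors $v_{a,b}$ have inner product of
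modulus $(1+O(\eps))(d+1)^{-1/2}$. Furthermore,
\[
 \sum_{a,b}v_{a,b}v_{a,b}^*=\frac1{1+d^{-1/2}}\sum_aT_a^2
 =\frac{d+\sqrt d}{1+d^{-1/2}}\,I=dI.
\]

\emph{Linear independence.} Relabel the vectors as $v=(v_1,\ldots,v_{d^2})$. It
suffices to find unit vectors arbitrarily close to these that satisfy both parts
of \eqref{eq:povm}. We use a local version of Forster's rescaling \cite{Forster}.
Let $\mathcal H$ be the real vector space of Hermitian $d\times d$ matrices of
trace zero. For $H\in\mathcal H$ and a tuple $z=(z_1,\ldots,z_{d^2})$ of nonzero
vectors put
\[
 z_i^H:=\frac{\exp(H)z_i}{|\exp(H)z_i|}\qquad\text{and}\qquad
 \Psi(H,z):=\sum_iz_i^H(z_i^H)^*-dI\in\mathcal H.
\]
We have $\Psi(0,v)=0$. The derivative $\Lambda:\mathcal H\to\mathcal H$ of
$\Psi(\cdot,v)$ at $0$ is
\[
 \Lambda(H)=\sum_i\bigl(Hv_iv_i^*+v_iv_i^*H-2\ip{Hv_i}{v_i}v_iv_i^*\bigr),
\]
and so
\[
 \operatorname{tr}\bigl(H\Lambda(H)\bigr)
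 =2\sum_i\bigl(|Hv_i|^2-\ip{Hv_i}{v_i}^2\bigr).
\]
If $\Lambda(H)=0$, then by the equality case of the Cauchy--Schwarz inequality
every $v_i$ is an eigenvector of $H$. For large $d$ no two of the $v_i$ are
orthogonal, so they all have the same eigenvalue. They span $\C^d$ and $H$ has
trace zero, so $H=0$. Thus $\Lambda$ is invertible.

By the implicit function theorem there is a continuous map $z\mapsto H(z)$,
defined near $v$, with $H(v)=0$ and $\Psi(H(z),z)=0$. The matrices $z_iz_i^*$ are
linearly dependent exactly when a certain polynomial in the real and imaginary
parts of $z$ vanishes. This polynomial is nonzero, because the Hermitian matrices
are spanned by rank one projections. We may therefore choose $z$ arbitrarily close
to $v$ with the $z_iz_i^*$ independent. Independence is preserved by the
invertible map $Y\mapsto\exp(H)Y\exp(H)$ and by rescaling. Hence the unit vectors
$z_i^{H(z)}$ satisfy \eqref{eq:povm}, and they tend to the $v_i$ as $z\to v$.
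\end{proof}

\section*{Use of generative AI}
This paper was written by an AI system. The proofs have not been formally
verified.

\end{document}
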